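\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\title{A commutator formula and the traces of the BCH star product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\res}{\boldsymbol{\iota^*}}
\newcommand{\starO}{\mathbin{*_{\scriptscriptstyle\mathcal{O}}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Bieliavsky, Bordemann, Gutt and Waldmann proved that the traces of the
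BCH star product on the dual of a Lie algebra are the $\ad$-invariant
functionals. We read this theorem off from a single identity, which
writes every star commutator as a sum of Poisson brackets with the
linear coordinates. The proof needs neither approximation nor
induction, and the continuity hypothesis of the original statement
drops out. We also give direct proofs of two accompanying results of
the same authors: the unimodularity criterion for strong closedness,
and the existence of a positive trace on each regular orbit of a
compact group. For the latter, one explicit operator takes the place
of the deformed Koszul complex.
\end{abstract}

\section{Introduction}

In deformation quantization \cite{bayen} a trace is a linear
functional which vanishes on star commutators. Physically, positive
traces describe equilibrium states at infinite temperature
\cite{basart}. Mathematically, traces are what one pairs with
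$K$-theory in the algebraic index theorem \cite{fedosov,nest}.

On a connected symplectic manifold the trace is unique up to a factor
\cite{nest}, but a Poisson manifold usually carries many. The
formality theorem for Hochschild chains
\cite{tsygan,shoikhet,dolgushev} puts them in correspondence with the
Poisson traces, i.e.\ the functionals which vanish on Poisson
brackets.

For the BCH star product $\star$ on the dual $\g^*$ of a Lie algebra
there is a sharper and far more elementary result, the main theorem of
Bieliavsky, Bordemann, Gutt and Waldmann \cite[Thm.~4.1]{bbgw}: among
functionals with a certain continuity property, the traces, the
Poisson traces and the $\g$-invariant functionals are the same. Their
proof is short, and it is the simplest earlier one known to us. It
passes from linear functions to polynomials, using that the former
generate the latter under $\star$. It then passes to smooth functions,
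using the density of polynomials in the $C^\infty$-topology and the
continuity hypothesis. It ends with an induction on the powers of the
formal parameter $\nu$.

In this article these three steps are replaced by one identity,
\begin{equation}
    \label{eq:intro}
    f \star g - g \star f
    = \nu \sum_{i=1}^n
    \Big\{ \xi_i ,\, B_g \frac{\partial f}{\partial \xi_i} \Big\},
\end{equation}
where the $\xi_i$ are linear coordinates and $B_g$ is an explicit
series of differential operators. An invariant functional visibly
annihilates the right hand side. To prove \eqref{eq:intro} it suffices
to take an exponential for $f$, and then it is the fundamental theorem
of calculus, in the classical form known as Duhamel's formula. No
topology on the space of functions enters, so the theorem holds for
all linear functionals, on every domain admitted in \cite{bbgw}.

Two further theorems of \cite{bbgw} also have more direct proofs. The
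criterion for strong closedness \cite[Thm.~3.4]{bbgw} was likewise
obtained by polynomial approximation. We observe instead that the
first obstruction is a homogeneous vector field. The deformed
restriction to a regular orbit \cite[Thm.~5.2]{bbgw} was obtained from
a deformed Koszul complex, with several steps referred to the BRST
theory of \cite{bhw}. We write down the required operator and check it
in one line. No result of \cite{bbgw} or \cite{bhw} is used in our
proofs.

Sect.~\ref{sec:notation} lists the facts about $\star$ that we need,
and Sect.~\ref{sec:closed} treats strong closedness. The identity
\eqref{eq:intro} and the main theorem are proved in
Sect.~\ref{sec:traces}, which is independent of
Sect.~\ref{sec:closed}. The positive traces are constructed in
Sect.~\ref{sec:positive}.

\section{The BCH star product on $\g^*$}
\label{sec:notation}

Let $\g$ be a real Lie algebra with basis $e_1, \ldots, e_n$ and
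$[e_i,e_j] = c^k_{ij} e_k$, where repeated upper and lower indices are
summed. Functions take values in $\KK = \mathbb{R}$ or $\mathbb{C}$.
For $x = x^i e_i \in \g$ let $\hat x = x^i \xi_i$ be the linear
function $\xi \mapsto \xi(x)$ on $\g^*$. With
$\partial^i = \partial/\partial\xi_i$ the Poisson bracket is
\begin{equation}
    \label{eq:bracket}
    \{f,g\} = \xi_k c^k_{ij} \, \partial^i f \, \partial^j g .
\end{equation}
The coadjoint action of $\g$ on functions is given by the operators
$\{\hat x, \cdot\}$, and the word \emph{invariant} refers to this
action.

A \emph{star product} on a Poisson manifold $M$ is an associative
$\KK[[\nu]]$-bilinear product $f * g = \sum_r \nu^r C_r(f,g)$ on
$C^\infty(M)[[\nu]]$ with unit $1$, where the $C_r$ are bidifferential
operators, $C_0(f,g) = fg$ and $C_1(f,g) - C_1(g,f) = \{f,g\}$. We
write $[f,g]_* = f*g - g*f$. A \emph{formal differential operator} is
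a power series in $\nu$ whose coefficients are differential operators
of finite order. Since
\begin{equation}
    \label{eq:symbol}
    \Big( \sum_\alpha a_\alpha \partial^\alpha \Big) \eu^{\hat x}
    = \Big( \sum_\alpha a_\alpha x^\alpha \Big) \eu^{\hat x},
\end{equation}
such an operator on an open subset of $\g^*$ is determined by its
values on the exponentials $\eu^{\hat x}$.

The \emph{BCH star product} $\star$ was constructed by Gutt
\cite{gutt}, see also \cite{bnw}. It is the star product on $\g^*$
with
\begin{equation}
    \label{eq:BCH}
    \eu^{\hat x} \star \eu^{\hat y} = \eu^{\hat z},
    \qquad z = \tfrac{1}{\nu} H(\nu x, \nu y),
\end{equation}
where $H$ is the Baker-Campbell-Hausdorff series. The main theorem
uses only two of its standard properties:
\begin{align}
    \label{eq:exp}
    \frac{d}{dt} \eu^{t\hat x}
    &= \hat x \star \eu^{t\hat x} = \eu^{t\hat x} \star \hat x, \\
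    \label{eq:strong}
    [\hat x, g]_\star &= \nu \{\hat x, g\}.
\end{align}
Both follow by differentiating \eqref{eq:BCH}. For the first one uses
$H(sx,tx) = (s+t)x$. For the second it suffices to take
$g = \eu^{\hat y}$ and to recall that the part of $H(x,y) - H(y,x)$
linear in $x$ is
\[
    \frac{\ad y}{\eu^{\ad y} - 1}\, x
    - \frac{\ad y}{1 - \eu^{-\ad y}}\, x = [x,y].
\]
Derivatives and integrals with respect to parameters are always taken
in each order of $\nu$ separately. The functions involved are jointly
smooth, so these operations commute with differential operators on
$\g^*$.

\section{Strong closedness of homogeneous star products}
\label{sec:closed}

Let $E = \xi_i \partial^i$. A star product on $\g^*$ is
\emph{homogeneous} if $\nu \partial_\nu + E$ is a derivation of it.
Examples are $\star$ and the Kontsevich product, see \cite{dito}. It
is \emph{strongly closed} \cite{cfs} if $\int [f,g]_* \, d^n\xi = 0$
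for all $f \in C^\infty(\g^*)$ and $g \in C^\infty_0(\g^*)$. The
following is \cite[Thm.~3.4]{bbgw}; for the Kontsevich product see
also \cite{felder}.

\begin{theorem}
    \label{thm:closed}
    A homogeneous star product $*$ on $\g^*$ is strongly closed
    exactly when $\tr \ad x = 0$ for all $x \in \g$.
\end{theorem}

\begin{proof}
Integration by parts gives unique differential operators $D_r$ with
\[
    \int [f,g]_* \, d^n\xi
    = \sum_{r \ge 1} \nu^r \int g \, D_r f \; d^n\xi ,
\]
and $D_1 = - (\tr \ad e_i) \, \partial^i$ by \eqref{eq:bracket}. It
remains to show that $D_1 = \cdots = D_{r-1} = 0$ implies $D_r = 0$
for $r \ge 2$. Integrating the identity
\[
    [f * h, g]_* = [f, h * g]_* + [h, g * f]_*
\]
and taking the coefficient of $\nu^r$, we find
$D_r(fh) = h D_r f + f D_r h$. Hence $D_r = a_i \partial^i$ is a
vector field. Homogeneity means
$(E + r) C_r(f,g) = C_r(Ef,g) + C_r(f,Eg)$. As the transpose of $E$ is
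$-E-n$, this gives $r D_r = D_r E - E D_r$, and so $E a_i = (1-r)a_i$.
Therefore $a_i(\xi) = t^{r-1} a_i(t\xi)$ for $t > 0$, and $t \to 0$
yields $a_i = 0$.
\end{proof}

Up to sign, $D_1$ is the modular vector field of \cite{weinstein}. The
proof is an instance of the familiar principle that the first
non-vanishing order of an obstruction is a cocycle.

\section{Commutators and $\g$-invariant functionals}
\label{sec:traces}

As in \cite{bbgw}, let $\Dom \subseteq C^\infty(\g^*)$ be any subspace
for which $\Dom[[\nu]]$ is a two-sided $\star$-ideal. The lowest
orders of $f \star g$ and $[f,g]_\star$ show that $fg$ and $\{f,g\}$
lie in $\Dom$ whenever $g$ does.

\begin{lemma}
    \label{lem:formula}
    For each $g \in \Dom$ there is a formal differential operator
    $B_g : C^\infty(\g^*) \to \Dom[[\nu]]$, with
    $B_g f = gf + O(\nu)$, such that for all $f \in C^\infty(\g^*)$
    \begin{equation}
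        \label{eq:formula}
        [f,g]_\star = \nu \{ \xi_i , B_g \partial^i f \}.
    \end{equation}
\end{lemma}

\begin{proof}
Put $F_t = \eu^{t\hat x} \star g \star \eu^{(1-t)\hat x}$. Since
$\star$ is bidifferential, each order of the pointwise product
$\eu^{-\hat x} F_t$ is a polynomial in $(t,x)$. Its values lie in
$\Dom$, hence so do its coefficients, being finite linear combinations
of values. By \eqref{eq:symbol},
\[
    B_g \eu^{\hat x} = \int_0^1 F_t \, dt
\]
therefore defines a formal differential operator with coefficients in
$\Dom$ and leading term $g$. Now \eqref{eq:exp} and \eqref{eq:strong}
give
\begin{equation}
    \label{eq:duhamel}
    \frac{dF_t}{dt}
    = \eu^{t\hat x} \star [\hat x, g]_\star \star \eu^{(1-t)\hat x}
    = [\hat x, F_t]_\star
    = \nu \{\xi_i, x^i F_t\}.
\end{equation}
Integration over $[0,1]$ yields \eqref{eq:formula} for
$f = \eu^{\hat x}$. This suffices, because both sides are formal
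differential operators in $f$.
\end{proof}

We obtain \cite[Thm.~4.1]{bbgw}, without its continuity hypothesis.

\begin{theorem}
    \label{thm:main}
    Let $\Dom[[\nu]]$ be a two-sided $\star$-ideal as above. For an
    arbitrary $\KK[[\nu]]$-linear functional
    $\tau : \Dom[[\nu]] \to \KK[[\nu]]$ the following are equivalent:
    \begin{enumerate}
    \item[(i)] $\tau$ is a trace: $\tau([f,g]_\star) = 0$ for all
        $f \in C^\infty(\g^*)$ and $g \in \Dom$.
    \item[(ii)] $\tau$ is a Poisson trace: $\tau(\{f,g\}) = 0$ for
        all $f \in C^\infty(\g^*)$ and $g \in \Dom$.
    \item[(iii)] $\tau$ is $\g$-invariant: $\tau(\{\hat x,g\}) = 0$
        for all $x \in \g$ and $g \in \Dom$.
    \end{enumerate}
\end{theorem}

Each condition extends automatically to formal series $f$ and $g$,
since by linearity $\tau$ maps $\nu^r \Dom[[\nu]]$ into
$\nu^r \KK[[\nu]]$.

\begin{proof}
By \eqref{eq:strong}, condition (iii) is the special case $f = \hat x$
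of both (i) and (ii). Conversely, (iii) gives (i) by
\eqref{eq:formula}, and it gives (ii) by the coefficient of $\nu$ in
\eqref{eq:formula}, which reads
$\{f,g\} = \{\xi_i, g \, \partial^i f\}$.
\end{proof}

\begin{example}
    \label{ex:orbit}
    Let $\iota : \Orb \hookrightarrow \g^*$ be an embedded coadjoint
    orbit, and let $\Dom$ consist of the functions whose support meets
    $\Orb$ in a compact set. The Liouville measure $\Omega_\Orb$ is
    invariant. Hence
    $f \mapsto \int_\Orb \iota^*(Sf) \, \Omega_\Orb$ is a trace for
    every invariant formal differential operator $S$, as in
    \cite[Ex.~4.2]{bbgw}.
\end{example}

\begin{remark}
    The identity \eqref{eq:formula} is a smooth counterpart of the
    classical equality
    $[\mathcal{U}\g, \mathcal{U}\g] = [\g, \mathcal{U}\g]$ in the
    enveloping algebra, which underlies the proof in \cite{bbgw}.
    Recognizing a differential operator by its values on exponentials
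    is a standard device; Hamachi \cite{hamachi} applies it to quantum
    moment maps.
\end{remark}

\section{Positive traces on regular orbits}
\label{sec:positive}

Now take $\KK = \mathbb{C}$ and $\nu = \im\lambda$ with
$\overline\lambda = \lambda$. By \eqref{eq:BCH} and
$H(-x,-y) = -H(y,x)$, the product $\star$ is \emph{Hermitian}, i.e.\
$\overline{f \star g} = \overline g \star \overline f$. An operator is
\emph{real} if it commutes with complex conjugation. A functional
$\tau$ is \emph{positive} if each $\tau(\overline f \star f)$ is a
real series which is zero or has positive leading coefficient. The
next two statements are \cite[Thm.~5.2 and Cor.~5.3]{bbgw}.

\begin{theorem}
    \label{thm:restriction}
    Let $\iota : \Orb \hookrightarrow \g^*$ be a regular coadjoint
    orbit of a compact Lie group $G$. There are a Hermitian star
    product $\starO$ on $\Orb$ and a real invariant formal
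    differential operator $S = \id + O(\lambda)$ on $\g^*$ for which
    \[
        \res = \iota^* \circ S :
        (C^\infty(\g^*)[[\lambda]], \star) \longrightarrow
        (C^\infty(\Orb)[[\lambda]], \starO)
    \]
    is a real surjective homomorphism.
\end{theorem}

\begin{corollary}
    \label{cor:positive}
    The functional
    $\boldsymbol{\tau}(f) = \int_\Orb \res f \; \Omega_\Orb$ is a
    positive trace deforming the integral over $\Orb$, and $\starO$ is
    strongly closed with respect to $\Omega_\Orb$.
\end{corollary}

\begin{proof}
By Example~\ref{ex:orbit}, $\boldsymbol{\tau}$ is a trace on the whole
algebra. As $\res$ is a surjective homomorphism, the integral is then
a trace for $\starO$. With $\phi = \res f$, the series
$\boldsymbol{\tau}(\overline f \star f)
= \int_\Orb \overline\phi \starO \phi \; \Omega_\Orb$ is real. It
vanishes if $\phi = 0$. If $\phi = \lambda^r \phi_r + \cdots$ with
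$\phi_r \ne 0$, its leading coefficient is
$\int_\Orb |\phi_r|^2 \, \Omega_\Orb > 0$.
\end{proof}

For the theorem we need one textbook fact, see \cite[Chap.~3]{dk}. Let
$G_0$ be the identity component of $G$, let $K \subseteq G_0$ be a
maximal torus of dimension $k$, and let $W \subseteq \mathbb{R}^k$ be
an open Weyl chamber. Then the open set $U \subseteq \g^*$ of regular
points is $G_0$-equivariantly diffeomorphic to $G_0/K \times W$, with
trivial action on $W$. Let $J = (J_1, \ldots, J_k) : U \to W$ be the
projection. The functions $J_l$ and the vector fields
$\partial/\partial J_l$ of this product decomposition are real and
invariant, and $\Orb = J^{-1}(P)$ for a finite set $P \subseteq W$.

Being bidifferential, $\star$ restricts to $U$. There the $J_l$ are
central. Indeed, for $g = J_l$ we have $[\hat x, g]_\star = 0$, so the
computation \eqref{eq:duhamel} shows that $F_1 = F_0$. Thus the
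operator $[\,\cdot\,, J_l]_\star$ vanishes on exponentials, and hence
identically.

\begin{lemma}
    \label{lem:T}
    There is a real invariant formal differential operator
    $T = \id + O(\lambda)$ on $U$ with $T1 = 1$ and
    \begin{equation}
        \label{eq:intertwine}
        T(J_l f) = J_l \star Tf, \qquad l = 1, \ldots, k.
    \end{equation}
\end{lemma}

\begin{proof}
Write $L_l$ for star multiplication and $J_l$ for pointwise
multiplication by $J_l$. The functions $J_l$ are real and central, so
the $L_l$ are real, commute with each other, and are invariant by
\eqref{eq:strong}. The maps $\delta_l A = L_l A - A J_l$ on formal
differential operators therefore commute, too. Define
\begin{equation}
    \label{eq:T}
    T = \sum_{\alpha \in \mathbb{N}_0^k} \frac{1}{\alpha!} \,
    A_\alpha \, \partial_J^\alpha,
    \qquad
    A_\alpha = \delta_1^{\alpha_1} \cdots \delta_k^{\alpha_k} (\id).
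\end{equation}

We claim that for each $r \ge 1$ there is an $N_r$ with
$A_\alpha = O(\lambda^r)$ for $|\alpha| \ge N_r$. Since
$L_l = J_l + O(\lambda)$, the map $\delta_l$ preserves divisibility by
$\lambda^r$ and acts on the lowest coefficient as the commutator with
$J_l$, which lowers the order of a differential operator. So we may
take $N_1 = 1$ and $N_{r+1} = N_r + m + 1$, where $m$ bounds the
orders of the $\lambda^r$-coefficients of the finitely many $A_\alpha$
with $|\alpha| = N_r$.

Hence \eqref{eq:T} is a finite sum in each order of $\lambda$, and
$T = \id + O(\lambda)$. All terms are real and invariant, and
$T1 = 1$. Finally, let $1_l$ be the $l$-th unit multi-index. From
$\partial_J^\alpha J_l
= J_l \partial_J^\alpha + \alpha_l \partial_J^{\alpha - 1_l}$ and
$A_{\alpha + 1_l} = L_l A_\alpha - A_\alpha J_l$ we get
\[
    T J_l
    = \sum_\alpha \frac{1}{\alpha!}
    \big( A_\alpha J_l + A_{\alpha + 1_l} \big) \partial_J^\alpha
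    = L_l T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
The formula $f * g = T^{-1}(Tf \star Tg)$ defines a Hermitian star
product on $U$. By \eqref{eq:intertwine} and the centrality of $J_l$,
\[
    (J_l f) * g = J_l \, (f * g) = f * (J_l g).
\]
So its bidifferential operators contain no derivatives along the
factor $W$, and they restrict to $\Orb$. This defines a product
$\starO$ with $\iota^* f \starO \iota^* g = \iota^*(f * g)$. It is a
Hermitian star product because $\iota^*$ is real, surjective and
preserves Poisson brackets.

Choose a real $\chi \in C^\infty_0(W)$ equal to $1$ near $P$. Then
$\chi \circ J$ is invariant and compactly supported in $U$, so
\[
    S = \id + (\chi \circ J)\,(T^{-1} - \id)
\]
is a real invariant formal differential operator on all of $\g^*$.
Near $\Orb$ it equals $T^{-1}$. Thus $\res f = \iota^* T^{-1}(f|_U)$,
which is a real homomorphism. Given
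$\phi \in C^\infty(\Orb)[[\lambda]]$, extend it to some
$h \in C^\infty_0(U)[[\lambda]]$. Then $Th$ extends by zero to $\g^*$
and $\res(Th) = \phi$, so $\res$ is surjective.
\end{proof}

\begin{remark}
    The idea of arranging that the Casimir functions multiply without
    deformation goes back to Cahen and Gutt \cite{cahen}, whose
    product on polynomials is not differential. For compact semisimple
    $G$, Fioresi and Lled\'o \cite{fioresi} relate $\star$ to a
    tangential product near $\Orb$ by gluing local Kontsevich
    products, and Hamachi \cite{hamachi} obtains a surjective
    differential homomorphism from Fedosov's construction and a
    quantum moment map.

    The closest precedent for \eqref{eq:T} known to us is the formula
    of Doma\'nski and B{\l}aszak \cite[Sect.~3]{domanski}, which
    builds on Dito \cite{dito}. It solves a recursion similar to
    \eqref{eq:intertwine}, for a full system of canonical coordinates,
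    order by order through iterated commutators. In comparison with
    \cite{bbgw}, the advantage of \eqref{eq:T} is that its terms are
    differential operators from the outset. The construction there
    goes through a non-local Koszul homotopy and needs a further
    argument to produce $S$.
\end{remark}

\end{document}
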